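\documentclass[11pt,reqno]{amsart}
\usepackage[body={7in,9in},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb B_n}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathcal T}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title{Toeplitz algebras and invariant subspaces of Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the invariant subspaces of the Bergman space whose orthogonal projections belong to the Toeplitz algebra. On the unit ball of $\mathbb C^n$, the distance from the projection onto an arbitrary invariant subspace to the Toeplitz algebra is either $0$ or $\frac12$. It is $0$ exactly when the subspace is essentially normal uniformly under the automorphism group, and the subspace is then automatically $p$-essentially normal for all $p>n$. On the unit disk we list these subspaces: they are the closed subspaces which are finite sums of zero-based subspaces whose zero sequences have upper Seip density less than $\frac12$.
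\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{Intro}
We first fix the notation. Let $dv$ be the normalized volume measure on the unit ball $\B\subset\mathbb C^n$, and write $L^2=L^2(\B,dv)$. The Bergman space $L^2_a$ consists of the holomorphic functions in $L^2$. We denote its normalized reproducing kernels by $k_z$ and the orthogonal projection onto it by $P$. A bounded function is identified with the operator of multiplication by it on $L^2$. The Toeplitz operator with symbol $f\in L^\infty$ is $T_f=Pf|_{L^2_a}$, and the \emph{Toeplitz algebra} $\T$ is the $C^*$-algebra generated by all such operators. Operators on $L^2_a$ are extended by zero to $L^2$.

Let $\beta$ be the Bergman metric, and let $\varphi_a$ be the involutive automorphism of $\B$ exchanging $0$ and $a$. We put
$$\rho(z)=1-|z|^2,\qquad h_a(z)=\frac{1-|a|^2}{1-\langle z,a\rangle}.$$
By \cite[Theorem 2.2.2]{Rudin},
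\begin{equation}\label{mobius}
h_a(\varphi_a(z))=1-\langle z,a\rangle,\qquad \rho(\varphi_a(z))=\frac{\rho(z)}{\rho(a)}\,|h_a(z)|^2 .
\end{equation}
Each $\varphi\in\Aut(\B)$ gives a unitary operator $U_\varphi f=(f\circ\varphi)\det\varphi'$ on $L^2$ which commutes with $P$. For an operator $X$ we write $X_\varphi=U_\varphi XU_\varphi^*$.

An \emph{invariant subspace} is a closed subspace $M\subset L^2_a$ such that $z_jM\subset M$ for all $j$. Throughout the paper, $Q$ is the orthogonal projection of $L^2$ onto $M$, and $M^\perp=L^2\ominus M$. If $h$ is bounded and holomorphic, then $hM\subset M$ and $\overline hM^\perp\subset M^\perp$. The range $M_\varphi$ of $Q_\varphi$ is again an invariant subspace. For $S_j=z_j|_M$ we have
\begin{equation}\label{hankel}
[S_j^*,S_i]=H_i^*H_j,\qquad\text{where } H_j=(I-Q)\overline z_jQ=[Q,z_j]^* .
\end{equation}
One calls $M$ \emph{essentially normal} if the commutators $[S_j^*,S_i]$ are compact, and \emph{$p$-essentially normal} if they lie in the Schatten class $\mathcal S^p$.

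The Toeplitz algebra has been described in several ways. Su\'arez \cite{Suarez} proved that the Berezin transform detects compactness in $\T$. Xia \cite{Xia2015} identified $\T$ with the closure of the weakly localized operators of Isralowitz, Mitkovski and Wick \cite{IMW}, and also with the closure of the Toeplitz operators themselves. Wu and Zhao \cite{WZ} extended these results to $1<p<\infty$ by means of an integral representation. Another proof, and an extension to bounded symmetric domains, can be found in \cite{DM} and \cite{Dewage}. In \cite{Xia2018}, Xia realized $\T$ as an essential commutant.

These descriptions are hard to apply to the projection onto an invariant subspace, whose kernel is almost never known. Yet the membership $Q\in\T$ matters, because it implies essential normality, which is the subject of the conjectures of Arveson \cite{Arveson} and Douglas \cite{Douglas}. Douglas and Wang \cite{DW} proved essential normality for a class of varieties in just this way, deducing $Q\in\T$ from a holomorphic extension theorem; see also \cite{WX}. General invariant subspaces are complicated even on the disk $\D=\mathbb B_1$. There the index $\dim(M\ominus zM)$ takes every value $1,2,\dots,\infty$ \cite{ABFP}. Explicit examples of higher index were built by Hedenmalm \cite{Hedenmalm} and by Hedenmalm, Richter and Seip \cite{HRS}, using Seip's density theorems \cite{Seip}.

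In this paper we give necessary and sufficient conditions for $Q\in\T$, with no assumption on the invariant subspace. In Section \ref{Ball} we show that
$$\dist(Q,\T)\in\{0,\tfrac12\}$$
in every dimension, and that the value $0$ occurs exactly when the subspaces $M_\varphi$ are essentially normal uniformly in $\varphi$; see Theorem \ref{ballthm}. This qualitative condition forces $p$-essential normality for all $p>n$, which is the range in Arveson's conjecture. In Section \ref{Commutator} we prove that on the disk it reduces to the single strict inequality
$$\sup_{\varphi\in\Aut(\D)}\|[Q,T_\varphi]\|<1;$$
see Theorem \ref{commthm}. In Section \ref{Disk} we obtain a classification: on the disk, $Q\in\T$ if and only if $M$ is a finite algebraic sum of zero-based subspaces whose zero sequences have upper density less than $\frac12$; see Theorem \ref{diskthm}. Thus sums of the kind used in \cite{Hedenmalm,HRS} account for all invariant subspaces whose projections lie in $\T$. For $n\geqslant2$ we do not obtain a list of this kind.

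We write $A\lesssim B$ if $A\leqslant CB$ with a constant independent of the variables in question, and $A\asymp B$ if also $B\lesssim A$. The indicator function of a set $E$ is $1_E$.

\section{Invariant subspaces over the unit ball}\label{Ball}
In this section $n$ is arbitrary. By (\ref{hankel}), $M$ is essentially normal if and only if the commutators $[Q,z_j]$ are compact. The following is the M\"obius invariant form of this property.

\begin{defi}
An invariant subspace $M$ is uniformly essentially normal if
$$\big\{[Q_\varphi,z_j]:\ \varphi\in\Aut(\B),\ 1\leqslant j\leqslant n\big\}$$
is a relatively norm compact set of compact operators on $L^2$.
\end{defi}

Since $\|Q-\frac12P\|=\frac12$, we always have $\dist(Q,\T)\leqslant\frac12$. Our first main result is the following.

\begin{thm}\label{ballthm}
For an invariant subspace $M\subset L^2_a$, the following are equivalent:
\begin{itemize}
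\item[(a)] $Q\in\T$;
\item[(b)] $\dist(Q,\T)<\frac12$;
\item[(c)] $M$ is uniformly essentially normal.
\end{itemize}
If these conditions hold, then $[Q,z_j]\in\mathcal S^p$ for all $p>2n$, and $M$ is $p$-essentially normal for all $p>n$.
\end{thm}

The proof, which is completed at the end of the section, has three steps.
\begin{itemize}
\item[(1)] Each of (b) and (c) implies that $Q$ almost commutes with continuous functions near the boundary, in every M\"obius chart (Lemma \ref{compact} and Proposition \ref{half}).
\item[(2)] A function supported near the boundary is then the sum of an element of $M$, an element of $M^\perp$ and a small error, all three of which decay away from the support (Lemma \ref{split}).
\item[(3)] Iteration of this splitting gives a power decay of $Q$ off the diagonal (Proposition \ref{decay}).
\end{itemize}

An operator $X$ on $L^2$ has \emph{finite propagation} if there is an $r$ such that $1_EX1_F=0$ whenever $\beta(E,F)>r$. It is \emph{quasi-local} if $\sup\{\|1_EX1_F\|:\beta(E,F)>r\}\to0$ as $r\to\infty$. Fix a Borel partition $\{E_i\}$ of $\B$ such that each $E_i$ lies between two concentric $\beta$-balls of radii $\frac12$ and $1$. If $X$ has propagation $r$, the number of nonzero entries in each row and column of the matrix $(1_{E_i}X1_{E_j})$ is bounded in terms of $r$. The next lemma collects known results.

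\begin{lem}\label{known}
For a bounded operator $X=PXP$, the following are equivalent: $X\in\T$; $X$ is a norm limit of operators of finite propagation; $X$ is quasi-local.
\end{lem}
\begin{proof}
On a proper metric space of finite asymptotic dimension, the quasi-local operators are the norm limits of operators of finite propagation \cite[Theorem 2.8]{ST}. The space $(\B,\beta)$ is hyperbolic and has bounded growth, so its asymptotic dimension is finite \cite{Roe}. Hence the last two conditions are equivalent.

The Schur test with the weight $\rho^{-1/2}$ shows that $P$ is the norm limit of the operators obtained by restricting its kernel to $\{\beta(z,w)\leqslant r\}$. So every element of $\T$ satisfies the second condition. Conversely, let $B$ have finite propagation. Since $|k_z|$ is comparable to a constant on each $\beta$-ball of fixed radius, we have
$$|\langle Bk_z,k_w\rangle|\lesssim\int_{\B}|k_z||k_w|\,dv .$$
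This bound makes $PBP$ weakly localized, as is verified in the proof of \cite[Theorem 4.9]{WZ}. Weakly localized operators belong to $\T$ by \cite[Theorem 1.5]{Xia2015} or \cite[Theorem 4.9]{WZ}.
\end{proof}

A bounded sequence $(v_k)$ in $L^2$ will be called a \emph{boundary sequence} if $\|\rho v_k\|\to0$. We say that an operator $X$ has \emph{property} (B) if
$$\|[X_{\varphi_k},\psi]v_k\|\to0$$
for every sequence $(\varphi_k)$ in $\Aut(\B)$, every boundary sequence $(v_k)$ and every $\psi\in C(\overline{\B})$.

\begin{lem}\label{compact}
If $X\in\T$, then $\{[X_\varphi,z_j]\}_{\varphi,j}$ is a relatively compact set of compact operators. Every self-adjoint operator $X$ for which this conclusion holds has property \textup{(B)}.
\end{lem}
\begin{proof}
For the first assertion we may assume that $X=PBP$, where $B$ has finite propagation. All the $B_\varphi$ have the same propagation, and
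$$[X_\varphi,z_j]=[P,z_j]B_\varphi P+P[B_\varphi,z_j]P+PB_\varphi[P,z_j].$$
Let $\chi_r=1_{\{|z|\leqslant r\}}$ for $r<1$. The operators $[P,z_j]$ and $\chi_rP$ are compact. The Euclidean diameter of a $\beta$-ball of fixed radius tends to zero at the boundary. Hence $\chi_r[B_\varphi,z_j]\chi_r\to[B_\varphi,z_j]$ in norm as $r\to1$, uniformly in $\varphi$. Also, $\chi_rB_\varphi=\chi_rB_\varphi\chi_{r'}$ and $B_\varphi\chi_r=\chi_{r'}B_\varphi\chi_r$ for some $r'<1$ independent of $\varphi$. So each of the three terms is uniformly approximated by families $K_1Y_\varphi K_2$, where $K_1,K_2$ are fixed compact operators and $\sup\|Y_\varphi\|<\infty$. Such families are relatively compact.

Boundary sequences are weakly null. So under the second hypothesis, the convergence in (B) holds for $\psi=z_j$ and $\psi=\overline z_j$. The functions for which it holds form a closed algebra, because $[X,\psi\psi']=[X,\psi]\psi'+\psi[X,\psi']$. The Stone--Weierstrass theorem finishes the proof.
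\end{proof}

\begin{prop}\label{half}
If $\dist(Q,\T)<\frac12$, then $Q$ has property \textup{(B)}.
\end{prop}
\begin{proof}
Choose a self-adjoint $X\in\T$ with $t=\|Q-X\|<\frac12$. Its spectrum lies within $t$ of $\{0,1\}$. So $E=1_{(1/2,\infty)}(X)$ is a projection in $\T$, and $s=\|Q-E\|\leqslant2t<1$.

Fix a sequence $(\varphi_k)$ and a free ultrafilter on $\mathbb N$, and let $\mathcal H$ be the corresponding ultrapower of $L^2$. The sequences $(Q_{\varphi_k})$ and $(E_{\varphi_k})$ define projections $\mathbf Q$ and $\mathbf E$ on $\mathcal H$ with $\|\mathbf Q-\mathbf E\|\leqslant s$. The coordinates define commuting normal operators $\mathbf z_1,\dots,\mathbf z_n$, which leave $\mathcal M=\ran\mathbf Q$ invariant. Let $\pi$ be the projection onto $\mathcal H_1=\ker(I-|\mathbf z|^2)$. By Lemma \ref{compact}, $E$ has property (B), and so $[\mathbf E,\psi(\mathbf z)]\pi=0$ for continuous $\psi$. Taking $\psi=\rho$ shows that $\mathbf E$ commutes with $\pi$. Thus
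$$\mathcal H_1=\mathcal E\oplus\mathcal E',\qquad \mathcal E=\mathbf E\mathcal H_1,\quad \mathcal E'=(I-\mathbf E)\mathcal H_1,$$
and both summands reduce every $\mathbf z_j$.

Let $\mathcal N$ and $\mathcal N'$ be the closures of $\pi\mathcal M$ and $\pi(\mathcal M^\perp)$. Every $y\in\mathcal M$ satisfies $\|(I-\mathbf E)\pi y\|\leqslant s\|y\|$. For $x\in\mathcal M$, we apply this to $y=\mathbf z_{j_1}\cdots\mathbf z_{j_m}x$ and add the squares over all $j_1,\dots,j_m$. This gives
$$\|(I-\mathbf E)\pi x\|\leqslant s\,\big\||\mathbf z|^mx\big\|\longrightarrow s\|\pi x\|\qquad(m\to\infty).$$
Hence $\|(I-\mathbf E)g\|\leqslant s\|g\|$ on $\mathcal N$. The same argument with the adjoints $\mathbf z_j^*$ gives $\|\mathbf Eg\|\leqslant s\|g\|$ on $\mathcal N'$.

Since $s<1$, we have $\mathbf E\mathcal M=\ran\mathbf E$, and so $\mathbf E\mathcal N=\mathcal E$. Therefore $\mathcal N$ is the graph of a bounded operator $Y:\mathcal E\to\mathcal E'$. As $\mathcal N$ is invariant, $Y\mathbf z_j=\mathbf z_jY$. By the Fuglede--Putnam theorem, $Y\mathbf z_j^*=\mathbf z_j^*Y$, so $\mathcal N$ reduces every $\mathbf z_j$.

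The space $\mathcal H_1\ominus\mathcal N$ is contained in $\mathcal M^\perp$, hence in $\mathcal N'$. It is the graph of $-Y^*$, so $I-\mathbf E$ maps it onto $\mathcal E'$. But $I-\mathbf E$ is injective on $\mathcal N'$. Thus $\mathcal N'=\mathcal H_1\ominus\mathcal N$, which gives $\mathcal N\subset\mathcal M$ and $\mathcal N'\subset\mathcal M^\perp$. It follows that $\mathbf Q\pi$ is the projection onto $\mathcal N$, and $[\mathbf Q,\psi(\mathbf z)]\pi=0$ for all continuous $\psi$. Since the ultrafilter was arbitrary, $Q$ has property (B).
\end{proof}

We turn to the second step. Put $d(z,w)=|1-\langle z,w\rangle|$. The function $\sqrt d$ satisfies the triangle inequality on $\overline{\B}$, and a $d$-ball of radius $t\leqslant2$ in the sphere has measure $\asymp t^n$; see \cite[Section 5.1]{Rudin}. For a nonempty subset $\Sigma$ of the sphere, let $d_\Sigma(z)=\inf_{\zeta\in\Sigma}d(z,\zeta)$. Then $1-|z|\leqslant d_\Sigma(z)\leqslant2$, with equality on the left when $\Sigma$ is the whole sphere.

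Let $0<s\leqslant\sigma\leqslant1$. Choose a maximal subset $\{\zeta_j\}$ of $\Sigma$ with $d(\zeta_i,\zeta_j)\geqslant\sigma$ for $i\neq j$, and partition $\{d_\Sigma\leqslant s\}$ into Borel sets $C_j\subset\{d(\cdot,\zeta_j)\leqslant5\sigma\}$. Put
$$a_j=(1-\sigma)\zeta_j,\qquad h_j=h_{a_j},\qquad N=n+3 .$$
Then $|h_j|\asymp(1+d(\cdot,\zeta_j)/\sigma)^{-1}$. In particular, $|h_j|\geqslant c$ on $C_j$, where $c>0$ is an absolute constant. For $z\in\B$ and $t\geqslant1$, at most $O(t^n)$ of the $\zeta_j$ satisfy $d(z,\zeta_j)\leqslant t\sigma$. Hence $\sum_j|h_j|^{2N-2}\lesssim1$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\Big\|\sum_j\Big(1+\frac{d(\cdot,\zeta_j)}{\sigma}\Big)|h_j|^N|g_j|\Big\|^2\lesssim\sum_j\|g_j\|^2,\qquad g_j\in L^2,
\end{equation}
with a constant depending only on $n$. We define an operator with range in $M$ by
\begin{equation}\label{Phi}
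\Phi=\sum_jh_j^N\,Q\,h_j^{-N}1_{C_j}.
\end{equation}

\begin{lem}\label{split}
Suppose that $Q$ has property \textup{(B)}, and let $\eta>0$. There is a $K\geqslant2$ such that, for every $\Sigma$ and whenever $\sigma=Ks\leqslant1$, we can write
$$Q1_{\{d_\Sigma\leqslant s\}}=\Phi+QR,\qquad \|(1+d_\Sigma/\sigma)\Phi\|\leqslant C_n,\qquad \|(1+d_\Sigma/\sigma)R\|\leqslant\eta .$$
The same $K$ works for all the projections $Q_\varphi$.
\end{lem}
\begin{proof}
The bound for $\Phi$ follows from (\ref{CS}). Let $\omega_j=(h_j/\overline h_j)^N$ and
$$R=\sum_j\overline h_j^{\,N}[Q,\omega_j]\,h_j^{-N}1_{C_j}=\sum_j\overline h_j^{\,N}Q\,\overline h_j^{\,-N}1_{C_j}-\Phi .$$
Then $1_{\{d_\Sigma\leqslant s\}}-\Phi-R=\sum_j\overline h_j^{\,N}(I-Q)\overline h_j^{\,-N}1_{C_j}$ has its range in $M^\perp$. This gives the identity. By (\ref{CS}), it remains to show that $\|[Q_\varphi,\omega_j]1_{C_j}\|\to0$ as $K\to\infty$, uniformly in all the other data.

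We conjugate by $U_{\varphi_a}$, where $a=a_j$. By (\ref{mobius}), $\omega_j$ becomes $(\ell/\overline\ell)^N$ with $\ell(z)=1-\langle z,a\rangle$, and $C_j$ becomes a subset of $\{|\ell|\geqslant c,\ \rho\leqslant4/K\}$. So if the assertion fails, there are automorphisms $\varphi_k$, functions $\ell_k$ of this form, and a boundary sequence $(v_k)$ with $v_k$ supported in $\{|\ell_k|\geqslant c\}$, such that
$$\inf_k\|[Q_{\varphi_k},\theta_k]v_k\|>0,\qquad \theta_k=(\ell_k/\overline\ell_k)^N .$$
We may assume that $(\ell_k)$ converges. Let $\chi_k=\min(1,|\ell_k|/c)$. Then $(\chi_k)$ and $(\theta_k\chi_k)$ converge in $C(\overline{\B})$, and $\chi_kv_k=v_k$. Property (B) now gives
$$[Q_{\varphi_k},\theta_k]v_k=[Q_{\varphi_k},\theta_k\chi_k]v_k-\theta_k[Q_{\varphi_k},\chi_k]v_k\longrightarrow0,$$
which is a contradiction.
\end{proof}

The error $R$ carries the same decaying factors as the main term. This is what allows us to iterate.

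\begin{prop}\label{decay}
If $Q$ has property \textup{(B)}, there are $\varepsilon\in(0,\frac12]$ and $A>0$ such that
$$\big\|1_{\{d_\Sigma>t\}}\,Q_\varphi\,1_{\{d_\Sigma\leqslant s\}}\big\|\leqslant A(s/t)^\varepsilon$$
for all $\varphi\in\Aut(\B)$, all $\Sigma$ and all $s,t>0$.
\end{prop}
\begin{proof}
Take $K$ from Lemma \ref{split} for $\eta=\frac1{16}$. Choose $\varepsilon\in(0,\frac12]$ with $K^\varepsilon\leqslant\frac87$, and put $A=2K\max(C_n,1)$. Fix $\varphi$, $\Sigma$ and $t$; we may assume that $t<2$. Let $\theta(s)\leqslant1$ denote the norm to be estimated.

The assertion is trivial for $s\geqslant t/(2K)$. For smaller $s$ we may assume, by induction, that it holds at all points of $[Ks,\infty)$. Let $\sigma=Ks<1$. We cut $R$ on the left by the sets $\{d_\Sigma\leqslant\sigma\}$ and $\{2^{m-1}\sigma<d_\Sigma\leqslant2^m\sigma\}$, $m\geqslant1$. Lemma \ref{split} gives
$$\theta(s)\leqslant\frac{C_nKs}{t}+\eta\sum_{m\geqslant0}2^{1-m}\theta(2^mKs)\leqslant\Big(\frac A2+7\eta K^\varepsilon A\Big)\Big(\frac st\Big)^\varepsilon\leqslant A\Big(\frac st\Big)^\varepsilon .\qedhere$$
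\end{proof}

Let $\Omega_k=\{2^{-k-1}<1-|z|\leqslant2^{-k}\}$ for $k\geqslant0$. Taking the whole sphere for $\Sigma$ and using self-adjointness, we obtain in particular
\begin{equation}\label{layers}
\|1_{\Omega_l}Q_\varphi1_{\Omega_k}\|\lesssim2^{-\varepsilon|k-l|}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ballthm}]
Clearly (a) implies (b), and it implies (c) by Lemma \ref{compact}. By Proposition \ref{half} and Lemma \ref{compact}, each of (b) and (c) implies that $Q$ has property (B). Assume this property, and let $\beta(E,F)>r$. Then
\begin{equation}\label{diagonals}
\|1_EQ1_F\|\leqslant\sum_{m\in\mathbb Z}\ \sup_k\|1_{E\cap\Omega_{k+m}}Q1_{F\cap\Omega_k}\| ,
\end{equation}
and the $m$-th term is $O(2^{-\varepsilon|m|})$ by (\ref{layers}). Fix $m$, and let $\Sigma$ be the radial projection of $(F\cap\Omega_k)\setminus\{0\}$ to the sphere. Then $d_\Sigma\leqslant2^{-k}$ on $F\cap\Omega_k$. By (\ref{mobius}), $d_\Sigma>\tau2^{-k}$ on $E\cap\Omega_{k+m}$, where $\tau=\tau(r,m)\to\infty$ as $r\to\infty$. So the $m$-th term is also at most $A\tau^{-\varepsilon}$. Hence the sum in (\ref{diagonals}) tends to zero as $r\to\infty$, uniformly in $E$ and $F$. Thus $Q$ is quasi-local, and Lemma \ref{known} gives (a).

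For the last assertion, let $H=(I-Q)\overline z_iQ$. Apply Lemma \ref{split} to the whole sphere, with $\eta=\frac12$ and small $s$. Since $H=HQ=HP$, we get $H(I-R)=H\Phi+HP1_{\{|z|<1-s\}}$, and $\|(I-R)^{-1}\|\leqslant2$. Moreover,
$$H\Phi=(I-Q)\sum_j\overline{(z-\zeta_j)_i}\ h_j^NQh_j^{-N}1_{C_j}.$$
As $|z-\zeta_j|^2\leqslant2d(z,\zeta_j)$, it follows from (\ref{CS}) that $\|H\Phi\|\lesssim\sqrt s$. On the orthogonal complement in $L^2_a$ of the polynomials of degree less than $m$, multiplication by $1_{\{|z|<1-s\}}$ has norm at most $(1-s)^m$. Take $m=\lceil s^{-1}\log(1/s)\rceil$. Then $H$ is within $O(\sqrt s)$ of an operator of rank $O(s^{-n}\log^n(1/s))$. Therefore $H\in\mathcal S^p$ for $p>2n$, and (\ref{hankel}) completes the proof.
\end{proof}

\section{A commutator criterion on the unit disk}\label{Commutator}
From now on $n=1$, and we write $Q'=P-Q$. For $\varphi\in\Aut(\D)$, the commutator $[Q,T_\varphi]=Q\varphi Q'$ is always a contraction. In this section we show that any uniform improvement of this trivial bound places $Q$ in the Toeplitz algebra.

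\begin{thm}\label{commthm}
Let $M$ be an invariant subspace of $L^2_a(\D)$, and let
$$\kappa=\sup_{\varphi\in\Aut(\D)}\|[Q,T_\varphi]\|=\sup_{\varphi\in\Aut(\D)}\|[Q_\varphi,T_z]\| .$$
Then $Q\in\T$ if and only if $\kappa<1$.
\end{thm}

The proof rests on an estimate for approximate eigenvectors of a contraction. It is a strict, inhomogeneous version of the curvature inequality for contractions in the Cowen--Douglas class \cite{Misra}. In the rest of this section, $\partial$ and $\overline\partial$ act on the parameter $b\in\D$, and $\rho=\rho(b)$.

\begin{lem}\label{square}
Let $A$ be a contraction on a Hilbert space $\mathcal H$, and put $A_b=(A-b)(I-\overline bA)^{-1}$. Suppose that, for some $q<1$,
\begin{equation}\label{strict}
\|A_b^*x\|^2\leqslant q^2\|x\|^2+\|A_bx\|^2,\qquad b\in\D,\ x\in\mathcal H .
\end{equation}
For a smooth function $y:\D\to\mathcal H$, let $e(b)=(A-b)y(b)$ and
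$$E=\rho^{-1}\|e\|+\|\partial e\|+\rho\|\overline\partial y\|+\rho^2\|\partial\overline\partial y\| .$$
Then, with a constant depending only on $q$,
$$\int_\D\|y\|^2dv\lesssim\int_\D E^2dv+\sup_{r<1}\,(1-r^2)\int_0^{2\pi}\|y(re^{it})\|^2\frac{dt}{2\pi}.$$
\end{lem}
\begin{proof}
Let $\nabla=\partial-\overline b/\rho$. Then $(A-b)\nabla y=y+\nabla e$ and $\|\nabla e\|\leqslant E$. Also, $\rho(I-\overline bA)^{-1}=I+\overline bA_b$ has norm at most $2$. Consequently
$$\|A_by\|\leqslant2E,\qquad \|\rho A_b\nabla y-y\|\leqslant4E .$$
Pairing with $y$ and using (\ref{strict}), we get
$$\|y\|^2-4E\|y\|\leqslant\rho\|\nabla y\|\,(q\|y\|+2E).$$
Choose $c>0$ with $1-4c>q+2c$, and treat the cases $E\leqslant c\|y\|$ and $E>c\|y\|$ separately. We find constants $\delta,C>0$, depending only on $q$, such that
$$\rho^2\|\nabla y\|^2\geqslant(1+2\delta)\|y\|^2-CE^2 .$$
For $u=\rho\|y\|^2$, a direct computation now gives
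$$\rho\,\partial\overline\partial u=\rho^2\|\nabla y\|^2-\|y\|^2+\rho^2\|\overline\partial y\|^2+2\rho^2\operatorname{Re}\langle\nabla\overline\partial y,y\rangle\geqslant\delta\|y\|^2-C'E^2 .$$
We multiply by $(r^2-|b|^2)/\rho$ and integrate over $|b|<r$. By Green's formula,
$$\int_{|b|<r}(r^2-|b|^2)\,\partial\overline\partial u\,dv=r^2\int_0^{2\pi}u(re^{it})\frac{dt}{2\pi}-\int_{|b|<r}u\,dv .$$
The lemma follows by letting $r\to1$.
\end{proof}

We need two elementary inequalities. For $f\in L^2_a$ and $\varphi\in\Aut(\D)$,
\begin{equation}\label{elementary}
\|f\|^2\leqslant2\|\varphi f\|^2,\qquad \|(I-P)\overline\varphi f\|^2\leqslant\|f\|^2-\|\varphi f\|^2 .
\end{equation}
For $\varphi(z)=z$ all these quadratic forms are diagonal in the monomial basis, where the inequalities are immediate. The general case follows by conjugation. Now let $f\in M$ and $t=\|(I-Q)\overline\varphi f\|^2$. Then $t\leqslant\|\varphi f\|^2$ and
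$$t=\|Q'\overline\varphi f\|^2+\|(I-P)\overline\varphi f\|^2\leqslant(1+\kappa^2)\|f\|^2-\|\varphi f\|^2 .$$
Adding the two bounds, we obtain
\begin{equation}\label{putnam}
\|(I-Q)\overline\varphi f\|^2\leqslant\frac{1+\kappa^2}{2}\,\|f\|^2,\qquad f\in M .
\end{equation}

Define the division operators $L_b$ on $L^2_a$ by
$$L_bf=\frac{f-f(b)h_b^2}{z-b}.$$
Here $f(b)h_b^2=\langle f,k_b\rangle k_b$. Thus $L_b$ is the Moore--Penrose left inverse of $T_z-b$, and it depends smoothly on $b$. Since $\overline\partial h_b=(z-b)(1-\overline bz)^{-2}$, we have
\begin{equation}\label{dbarL}
\overline\partial L_bf=-f(b)\,p_b,\qquad p_b(z)=\frac{2\rho}{(1-\overline bz)^3}.
\end{equation}
The norms $\|h_b^2\|$, $\|\partial h_b^2\|$, $\|p_b\|$, $\|\partial p_b\|$ are $O(\rho)$, $O(1)$, $O(\rho^{-1})$, $O(\rho^{-2})$, respectively.

\begin{prop}\label{bilinear}
If $\kappa<1$, then for $f\in M$ and $g\in L^2_a\ominus M$ we have
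$$\int_\D|\langle L_bf,g\rangle|\,\frac{dv(b)}{\rho(b)}\lesssim\|f\|\,\|g\| .$$
\end{prop}
\begin{proof}
By (\ref{elementary}), the operator $(1-\overline bz)L_b$ has norm at most $\sqrt2$. From this, (\ref{elementary}) and the point estimate $|f(b)|\leqslant\|f/(1-\overline bz)\|$, we get
$$\|L_b^*g\|\lesssim\|g/(1-\overline bz)\|,\qquad \|L_bf\|\lesssim\|f/(1-\overline bz)\| .$$
The mean of $\rho|1-\overline bz|^{-2}$ over a circle $|b|=r$ is at most $1$. This bounds the supremum in both of the following applications of Lemma \ref{square}. We also use the standard inequality $\int(|u|+\rho|u'|)^2dv\lesssim\|u\|^2$ for $u\in L^2_a$.

First, let $A$ be the compression of $z$ to $L^2_a\ominus M$, and let $y(b)=Q'L_bf$. Condition (\ref{strict}) holds with $q=\kappa$, since
$$\|A_b^*x\|^2\leqslant\|\varphi_bx\|^2=\|A_bx\|^2+\|Q\varphi_bx\|^2 .$$
We have $e=-f(b)Q'h_b^2$ and $\overline\partial y=-f(b)Q'p_b$, so $E\lesssim|f|+\rho|f'|$. Hence
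\begin{equation}\label{first}
\int_\D\|Q'L_bf\|^2dv(b)\lesssim\|f\|^2 .
\end{equation}

Second, let $A=(z|_M)^*$ and $y(b)=QL_c^*g$, where $c=\overline b$. Now (\ref{strict}) follows from (\ref{putnam}). Since $L_c(T_z-c)=I$, we have $e=Qg=0$. By (\ref{dbarL}),
$$\overline\partial y=-\rho\,\big(2g(c)+cg'(c)\big)\,Q(1-\overline cz)^{-2}.$$
Thus $E\lesssim|g(c)|+\rho|g'(c)|$, and
\begin{equation}\label{second}
\int_\D\|QL_b^*g\|^2dv(b)\lesssim\|g\|^2 .
\end{equation}

Finally, fix $b$ and consider the following element of $M$:
$$f_1=h_b\big(f-(z-b)QL_bf\big)=h_b(z-b)Q'L_bf+f(b)h_b^3 .$$
Since $|h_b(z-b)|\leqslant\rho$, its norm is at most $\rho\|Q'L_bf\|+2\rho|f(b)|$. Since $h_b(b)=1$, we have $f-f_1\in(z-b)M$, and so $L_b(f-f_1)\perp g$. Therefore
$$|\langle L_bf,g\rangle|=|\langle f_1,QL_b^*g\rangle|\leqslant\rho\,\big(\|Q'L_bf\|+2|f(b)|\big)\,\|QL_b^*g\| .$$
Now apply (\ref{first}) and (\ref{second}).
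\end{proof}

\begin{proof}[Proof of Theorem \ref{commthm}]
Suppose that $\kappa=1$. Then there are automorphisms $\varphi_k$ and unit vectors $x_k\in L^2_a\ominus M_{\varphi_k}$ with $\|[Q_{\varphi_k},z]x_k\|=\|Q_{\varphi_k}zx_k\|\to1$. In particular $\|zx_k\|\to1$, so $(x_k)$ is a boundary sequence. Thus (B) fails, and $Q\notin\T$ by Lemma \ref{compact}.

Suppose that $\kappa<1$. Let $\chi$ be real, compactly supported in $\D$, and Lipschitz for $\beta$ with constant $\ell$. For $f\in M$, integration by parts in (\ref{dbarL}) gives
$$F:=\int_\D\chi(b)f(b)\,p_b\,dv(b)=\int_\D\overline\partial\chi(b)\,L_bf\,dv(b).$$
Since $\rho|\overline\partial\chi|\leqslant\ell$, Proposition \ref{bilinear} yields $\|Q'F\|\lesssim\ell\|f\|$. The kernel $p_b$ reproduces $L^2_a$, and therefore
$$|\chi(z)f(z)-F(z)|\leqslant\ell\int_\D\beta(z,b)\,|p_b(z)|\,|f(b)|\,dv(b).$$
The kernel on the right is $O\big(\rho(z)^{-1/4}\rho(b)^{3/4}|1-\overline bz|^{-5/2}\big)$. It defines a bounded operator on $L^2$, by the Schur test with the weight $\rho^{-1/2}$. Hence $\|[Q,\chi]\|=\|(I-Q)\chi Q\|\lesssim\ell$.

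If $E'$ is relatively compact and $\beta(E,E')>r$, we take $\chi=(1-\beta(\cdot,E')/r)_+$ and obtain
$$\|1_EQ1_{E'}\|=\|1_E[Q,\chi]1_{E'}\|\lesssim1/r .$$
By exhaustion this holds for arbitrary $E'$. So $Q$ is quasi-local, and $Q\in\T$ by Lemma \ref{known}.
\end{proof}

\section{Invariant subspaces over the unit disk}\label{Disk}
In this last section we list the invariant subspaces of $L^2_a(\D)$ with $Q\in\T$. Let $Z$ be a sequence in $\D$, possibly finite or empty, in which repetitions are allowed. Let $I(Z)$ be the space of functions in $L^2_a$ that vanish on $Z$, counting multiplicities. The \emph{upper density} of $Z$ is
$$D^+(Z)=\limsup_{r\to1}\ \sup_{a\in\D}\ \frac{\sum_{z\in Z}(r-|\varphi_a(z)|)_+}{\log\frac1{1-r}} .$$
If $D^+(Z)<\infty$, the number of points of $Z$ in a $\beta$-ball of fixed radius is bounded. For sequences that are separated in the metric $\beta$, this is the upper density of Seip \cite{Seip}.

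\begin{thm}\label{diskthm}
Let $M$ be a nonzero invariant subspace of $L^2_a(\D)$. Then $Q\in\T$ if and only if there are finitely many sequences $Z_1,\dots,Z_m$ with $D^+(Z_i)<\frac12$ such that $M$ is the algebraic sum
$$M=I(Z_1)+\dots+I(Z_m).$$
\end{thm}

We start with a single sequence. The averaging in the next proof follows Berndtsson and Ortega Cerd\`a \cite{BO}. We use the following case of the extension theorem of Guan and Zhou \cite{GZ}, obtained by taking $\Psi=\log|z|^2$ and $c(t)=(1-e^{-t})^{-s}$ there. If $0\leqslant s<1$ and $\phi$ is continuous and subharmonic on $\D$, then there is a holomorphic function $u$ with
\begin{equation}\label{OT}
|u(0)|^2=e^{\phi(0)},\qquad \int_\D|u|^2e^{-\phi}\rho^{-s}\,dv\leqslant\frac1{1-s}.
\end{equation}

\begin{prop}\label{single}
If $D^+(Z)<\frac12$, then the projection onto $M=I(Z)$ belongs to $\T$.
\end{prop}
\begin{proof}
Let $d\mu=c_r^{-1}(r-|w|)_+\,\rho(w)^{-2}dv(w)$, where $c_r$ is chosen so that $\mu$ is a probability measure. Then $c_r\sim\frac12\log\frac1{1-r}$ as $r\to1$. So we can fix $r<1$ and $s<1$ such that
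$$c_r^{-1}\sum_{z\in Z}(r-|\varphi_a(z)|)_+\leqslant s,\qquad a\in\D .$$
Let $W=\varphi^{-1}(Z)$, so that $M_\varphi=I(W)$. No constant below depends on the automorphism $\varphi$. Let $F$ be a holomorphic function with zero sequence $W$, and let $B$ be the Blaschke product of the boundedly many points of $W$ in $\{|z|\leqslant\frac12\}$. Put
$$\psi(a)=\int_\D\log|F\circ\varphi_a|^2\,d\mu .$$
Then $\log|F|^2\leqslant\psi$, and Jensen's formula gives $\psi(0)\leqslant\log|(F/B)(0)|^2+C$. This averaging commutes with the invariant Laplacian, so
$$\rho^2\,\partial\overline\partial\psi(a)=c_r^{-1}\sum_{w\in W}(r-|\varphi_a(w)|)_+\leqslant s .$$
Hence $\phi=-s\log\rho-\psi$ is subharmonic. With $u$ as in (\ref{OT}), the function $f=Fu\in M_\varphi$ satisfies $\|f\|\lesssim1$ and $|(f/B)(0)|\gtrsim1$.

The kernel of the functional $f\mapsto(f/B)(0)$ on $M_\varphi$ is $zM_\varphi$. So $M_\varphi\ominus zM_\varphi$ is spanned by a unit vector $G_\varphi$ with $|(G_\varphi/B)(0)|\gtrsim1$. It follows that $\int_{3/4<|z|<7/8}|G_\varphi|^2dv\gtrsim1$, and hence $\sup_\varphi\|zG_\varphi\|<1$.

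Suppose that $\kappa=1$. Then there are unit vectors $x_k\in M_{\varphi_k}$ with $\|(P-Q_{\varphi_k})\overline zx_k\|\to1$. Thus $\|zx_k\|\to1$ and $\|Q_{\varphi_k}\overline zx_k\|\to0$. By (\ref{elementary}), the component of $x_k$ in $zM_{\varphi_k}$ has norm at most $\sqrt2\|Q_{\varphi_k}\overline zx_k\|$. This gives $\|zG_{\varphi_k}\|\to1$, a contradiction. So $\kappa<1$, and Theorem \ref{commthm} applies.
\end{proof}

For $0<\gamma<\frac12$, let $\mathcal A_\gamma$ be the space of holomorphic functions with $\|u\|_\gamma=\|\rho^{-\gamma}u\|<\infty$. We call a holomorphic function $F$ \emph{$\gamma$-regular} if $\rho^\gamma|F|$ is bounded and, for some $r,c>0$, every $\beta$-ball of radius $r$ contains a point at which $\rho^\gamma|F|\geqslant c$.

\begin{lem}\label{regular}
If $F$ is $\gamma$-regular with zero sequence $Z$, then $D^+(Z)\leqslant\gamma$ and $I(Z)=F\mathcal A_\gamma$.
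\end{lem}
\begin{proof}
The functions $F_a=(F\circ\varphi_a)(\varphi_a')^\gamma$ satisfy $\rho^\gamma|F_a|=(\rho^\gamma|F|)\circ\varphi_a$. So they form a normal family whose closure does not contain $0$. Hence they have boundedly many zeros in $\{|z|\leqslant\frac12\}$, and the means of $\log|F_a|$ over this disk and over its boundary are bounded below. By Jensen's formula, the zeros $w$ of $F_a$ satisfy
$$\sum_w(r-|w|)_+\leqslant C+\sum_{1/2<|w|<r}\log\frac r{|w|}\leqslant C'+\gamma\log\frac1{1-r}.$$
Thus $D^+(Z)\leqslant\gamma$.

For holomorphic $u$, the subharmonicity of $\log|u|$ and Jensen's inequality give $|u(0)|^2\lesssim\int_{|z|<1/2}|uF_a|^2dv$. Applying this to $u\circ\varphi_a$, we get
$$|u(a)|^2\rho(a)^{-2\gamma}\lesssim\rho(a)^{-2}\int_{|\varphi_a|<1/2}|uF|^2dv .$$
Integration in $a$ yields $\|u\|_\gamma\lesssim\|uF\|$. So $I(Z)\subset F\mathcal A_\gamma$, and the reverse inclusion is clear.
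\end{proof}

To construct regular functions in $M$, we must pass from integral bounds to pointwise bounds.

\begin{lem}\label{outer}
Let $0<\alpha<\frac14$ and $\tau>0$. If $\|f\|_{2\alpha}\leqslant1$, there is a bounded holomorphic function $g$ such that
$$\|f-gf\|_\alpha\leqslant\tau,\qquad |gf|\leqslant C\rho^{2\alpha-1/2},$$
where $C$ depends only on $\alpha$ and $\tau$.
\end{lem}
\begin{proof}
The function
$$\Psi(\zeta)=\int_\D\frac{\rho(w)}{|\zeta-w|^2}\,|f(w)|^2\rho(w)^{-4\alpha}\,dv(w)$$
has mean at most $1$ on the unit circle. For $\lambda>1$, let $g$ be the outer function with boundary modulus $\min(1,\lambda/\Psi)$ and $g(0)>0$. For $z\neq0$, let $J$ be the arc centered at $z/|z|$ whose harmonic measure at $z$ is $\frac12$. Its length is $O(\rho(z))$. So the mean value inequality on the disk with center $z$ and radius $(1-|z|)/2$ gives
$$\inf_J\Psi\gtrsim\rho(z)^{1-4\alpha}|f(z)|^2 .$$
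On the other hand, $|g(z)|^2\inf_J\Psi\leqslant\lambda$. Hence $|gf|^2\lesssim\lambda\rho^{4\alpha-1}$. Moreover, $|g|\leqslant1$ and $\log g(0)\geqslant-1/\lambda$. By the Schwarz lemma,
$$\|f-gf\|_\alpha\leqslant\sup_\D\rho^\alpha|1-g|\longrightarrow0$$
as $\lambda\to\infty$, uniformly in $f$.
\end{proof}

Let $(a_i)$ be a finite union of separated sequences. We abbreviate $h_i=h_{a_i}$, $\varphi_i=\varphi_{a_i}$, $U_i=U_{\varphi_i}$ and $t_i=\rho\circ\varphi_i$. Comparing the sum with an integral and using \cite[Proposition 1.4.10]{Rudin}, we have
\begin{equation}\label{FR}
\sum_i|h_i(z)|^2t_i(z)^\tau\lesssim\int_\D\frac{\rho(z)^\tau\rho(a)^{\tau}}{|1-\overline az|^{2+2\tau}}\,dv(a)\lesssim1
\end{equation}
for each $\tau>0$. For $\alpha>0$, the Cauchy--Schwarz inequality then gives
\begin{equation}\label{synthesis}
\Big\|\sum_ic_i\,h_i^4U_if_i\Big\|\lesssim\|c\|_{\ell^2}\,\sup_i\|f_i\|_\alpha .
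\end{equation}
We can now prove an atomic decomposition inside $M$.

\begin{prop}\label{atoms}
Suppose that $Q\in\T$, and put $\alpha=\varepsilon/3$, with $\varepsilon$ as in \textup{(\ref{layers})}. There are a finite union $(a_i)$ of separated sequences and functions $f_i\in M_{\varphi_i}$ with $|f_i|\lesssim\rho^{2\alpha-1/2}$ such that
$$Vc=\sum_ic_i\,h_i^4U_if_i$$
maps $\ell^2$ onto $M$.
\end{prop}
\begin{proof}
Fix $\eta>0$, and take $K$ from Lemma \ref{split}. If $2^k\geqslant K$, let $\Phi_k$ be the operator (\ref{Phi}) for the whole circle, with $s=2^{-k}$ and $\sigma=Ks$; here $N=4$. For the remaining $k$ let $\Phi_k=Q$, which has the same form with the single point $a=0$. Put $\Phi_*=\sum_k\Phi_k1_{\Omega_k}$. By Lemma \ref{split}, (\ref{CS}) and (\ref{layers}),
$$\|1_{\Omega_l}(\Phi_*-Q)1_{\Omega_k}\|\leqslant\min\big(\eta,\,C2^{-\varepsilon|k-l|}\big),$$
where $C$ does not depend on $\eta$. Summing over the diagonals, we can fix $\eta$ so that $\|\Phi_*-Q\|\leqslant\frac14$. Thus
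$$\Phi_*=\sum_ah_a^4\,Q\,h_a^{-4}1_{C_a},$$
where $a$ runs through a finite union of separated sequences, the sets $C_a$ partition $\D$, and $C_a$ lies at bounded $\beta$-distance from $a$.

Divide each $C_a$ into boundedly many sets of $\beta$-diameter at most $\tau<1$, and discard null sets. Let $(e_i)$ be the normalized indicator functions of all these sets, and let $a_i$ be the point to which $e_i$ is attached. By the Cauchy estimates, the projection $E$ onto the closed span of the $e_i$ satisfies $\|f-Ef\|\lesssim\tau\|f\|$ on $L^2_a$. So $\Phi_*E|_M$ is invertible on $M$ if $\tau$ is small. Now put
$$f_i=U_iQ(h_i^{-4}e_i)=Q_{\varphi_i}U_i(h_i^{-4}e_i).$$
The functions $U_i(h_i^{-4}e_i)$ are bounded in $L^2$ and supported in one compact subset of $\D$. Hence $\sup_i\|f_i\|_{2\alpha}<\infty$ by (\ref{layers}). With these $f_i$ we have $Vc=\Phi_*\sum_ic_ie_i$, so $V$ maps onto $M$.

Finally, we multiply each $f_i$ by the function provided by Lemma \ref{outer}. By (\ref{synthesis}), this changes $V$ by an arbitrarily small amount in norm. Surjectivity is stable under small perturbations.
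\end{proof}

\begin{proof}[Proof of Theorem \ref{diskthm}]
Suppose that $M=I(Z_1)+\dots+I(Z_m)$ with $D^+(Z_i)<\frac12$, and let $Q_i$ be the projection onto $I(Z_i)$. The row operator $(Q_1,\dots,Q_m)$ has the closed range $M$. Hence so does the positive operator $X=Q_1+\dots+Q_m$, which lies in $\T$ by Proposition \ref{single}. Thus $0$ is not a limit point of the spectrum of $X$, and $Q=1_{(0,\infty)}(X)\in\T$.

Conversely, let $Q\in\T$. We use Proposition \ref{atoms} and put $\gamma=\frac12-\alpha$. Since $\varphi_i'=-h_i^2/\rho(a_i)$, each atom factors as
\begin{equation}\label{factor}
h_i^4U_if_i=g_iu_i,\qquad g_i=\rho(a_i)^{-\gamma}h_i^3\,(f_i\circ\varphi_i),\qquad u_i=-\rho(a_i)^{\gamma-1}h_i^3 .
\end{equation}
The function $g_i$ is a constant multiple of $h_iU_if_i$, so it belongs to $M$. By (\ref{mobius}),
\begin{equation}\label{pointwise}
\rho^\gamma|g_i|\lesssim|h_i|^2t_i^{\alpha},\qquad \rho^{-\gamma}|u_i|\lesssim|h_i|\,t_i^{-\gamma}|\varphi_i'| .
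\end{equation}
Note that $\int t_i^{-2\gamma-\alpha}|\varphi_i'|^2dv=\int\rho^{\alpha-1}dv<\infty$. So (\ref{FR}) and the Cauchy--Schwarz inequality give
\begin{equation}\label{sums}
\rho^\gamma\sum_i|g_i|\,t_i^{-\alpha/4}\lesssim1,\qquad \Big\|\rho^{-\gamma}\sum_j|c_j||u_j|\,t_j^{-\alpha/4}\Big\|\lesssim\|c\|_{\ell^2}.
\end{equation}

Given $r>0$, divide the indices into finitely many classes $J_1,\dots,J_m$ such that $\beta(a_i,a_j)\geqslant r$ for distinct $i,j$ in the same class. Put
$$F_l=\sum_{i\in J_l}g_i,\qquad V'c=\sum_{l=1}^mF_l\sum_{j\in J_l}c_ju_j .$$
By (\ref{sums}) and dominated convergence, $F_l\in M$ and $\rho^\gamma|F_l|$ is bounded. Since the polynomials are dense in $\mathcal A_\gamma$, we have
$$\ran V'\subset F_1\mathcal A_\gamma+\dots+F_m\mathcal A_\gamma\subset M .$$
The difference $V'c-Vc$ is the sum of the terms $g_ic_ju_j$ with $i\neq j$ in the same class. For such $i$ and $j$ we have $t_it_j\leqslant\tau_r$ on $\D$, where $\tau_r=\cosh^{-2}(r/2)$. Hence (\ref{sums}) gives $\|V'-V\|\leqslant C\tau_r^{\alpha/4}$, with $C$ independent of $r$. For large $r$ the operator $V'$ therefore maps onto $M$, and
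\begin{equation}\label{generators}
M=F_1\mathcal A_\gamma+\dots+F_m\mathcal A_\gamma .
\end{equation}

It remains to make the generators regular. As $M\neq\{0\}$, each space $M_\varphi\ominus zM_\varphi$ contains a unit vector $G$. Since $\overline zG\perp M_\varphi$, it follows from (\ref{putnam}) and Theorem \ref{commthm} that $\|zG\|^2\leqslant(1+\kappa^2)/2<1$. So there is a compact disk $\Delta\subset\D$, independent of $\varphi$, with $\|1_\Delta G\|\gtrsim1$. The function $f=Q_\varphi(1_\Delta G)$ satisfies $\|f\|\geqslant\langle f,G\rangle\gtrsim1$, and $\|f\|_{2\alpha}\lesssim1$ by (\ref{layers}). After an application of Lemma \ref{outer} we may assume that
$$f\in M_\varphi,\qquad \|f\|\gtrsim1,\qquad |f|\lesssim\rho^{2\alpha-1/2}.$$
Then $|f|\gtrsim1$ at some point of a fixed compact disk.

Now take a maximal $r$-separated sequence $(a_i)$ with $r\geqslant1$, and choose such a function $f_i\in M_{\varphi_i}$ for each $i$. Define $g_i$ by (\ref{factor}), and let $F_0=\sum_ig_i\in M$. As above, $\rho^\gamma|F_0|$ is bounded. For each $i$ there is a point at bounded distance from $a_i$ where $\rho^\gamma|g_i|\geqslant c$, with $c>0$ and the distance bound independent of $r$. At this point, (\ref{pointwise}) and (\ref{FR}) give
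$$\rho^\gamma\sum_{j\neq i}|g_j|\lesssim\sup_{j\neq i}t_j^{\alpha/2},$$
which tends to zero as $r\to\infty$, uniformly in $i$. So $F_0$ is $\gamma$-regular for large $r$.

If $\lambda$ is large, the functions $F_0,\ F_1+\lambda F_0,\dots,F_m+\lambda F_0$ are all $\gamma$-regular, and they may replace $F_1,\dots,F_m$ in (\ref{generators}). Lemma \ref{regular} completes the proof.
\end{proof}

\noindent\textbf{Remark.} The subspaces of finite index in \cite{Hedenmalm,HRS} are closed direct sums of spaces $I(Z_i)$ with interpolating sequences $Z_i$. Their projections therefore belong to $\T$, and the number of summands in Theorem \ref{diskthm} cannot be bounded.\vspace{2mm}

Our final statement shows that the Toeplitz algebra detects Seip's critical density.

\begin{cor}
Let $M$ be a nonzero invariant subspace of $L^2_a(\D)$.
\begin{itemize}
\item[(1)] If $M$ has infinite index, then $\dist(Q,\T)=\frac12$.
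\item[(2)] If $M=I(Z)$, then $Q\in\T$ when $D^+(Z)<\frac12$, and $\dist(Q,\T)=\frac12$ otherwise.
\item[(3)] If $M=I(Z)$ and $Z$ is separated, then $Q\in\T$ if and only if $Z$ is an interpolating sequence for $L^2_a$.
\end{itemize}
\end{cor}
\begin{proof}
Suppose that $\dist(Q,\T)<\frac12$. By Theorems \ref{ballthm} and \ref{diskthm}, $M=I(Z_1)+\dots+I(Z_m)$ with $D^+(Z_i)<\frac12$. Each summand has index one, so $M$ has index at most $m$. This proves (1). In the proof of Theorem \ref{diskthm}, $Z_1$ is the exact zero sequence of a function in $M$. So if $M=I(Z)$, then $Z\subset Z_1$ and $D^+(Z)<\frac12$. Together with Proposition \ref{single}, this proves (2). By \cite{Seip}, a separated sequence is interpolating for $L^2_a$ if and only if its upper density is less than $\frac12$, which gives (3).
\end{proof}

\end{document}
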